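\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rbs}{\textsc{Red-Blue Separation}}
\newcommand{\msi}{\textsc{Multicolored Subgraph Isomorphism}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{On the Hardness of Red-Blue Points Separation:\\ A Short Proof with Three Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red and blue points in the plane, \rbs{} asks whether $k$ lines can cut the plane so that no cell contains both colors. Bonnet, Giannopoulos, and Lampis proved that this problem is W[1]-hard with respect to $k$, and that an $f(k)n^{o(k/\log k)}$-time algorithm would refute ETH. We give a short proof of both statements. It is a direct reduction from \msi{} that uses one gadget and one pigeonhole argument.

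The reduction needs only three slopes. The same bounds therefore hold for lines of three prescribed slopes and for axis-parallel planes in three dimensions, two cases that those authors left open.
\end{abstract}

\section{Introduction}

An instance of \rbs{} consists of a set $\mathcal R$ of red points in the plane, a set $\mathcal B$ of blue points, and an integer $k$. A set of lines \emph{separates} these points if it avoids all of them and meets every \emph{red-blue segment}, that is, every segment joining $\mathcal R$ to $\mathcal B$. The question is whether at most $k$ lines suffice. We write $n=|\mathcal R|+|\mathcal B|$.

Exhaustive search takes time $n^{O(k)}$. Bonnet, Giannopoulos, and Lampis~\cite{BGL} showed that the problem is W[1]-hard with respect to $k$, and that the Exponential Time Hypothesis (ETH) excludes time $f(k)n^{o(k/\log k)}$. Theirs is the only proof we know of. It starts from \textsc{Structured 2-Track Hitting Set}, whose hardness takes a separate reduction~\cite{BM}. It then combines interval gadgets, two kinds of permutation gadgets, a rotated track, and axis-parallel and slanted ``long alleys''. The number of slopes that it uses grows with the input.

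\head{Results.}
We reprove this theorem in Section~\ref{sec:hardness} with a single gadget, used as it is or turned by $180^\circ$. All points have explicit integer coordinates of polynomial size. The only results we import are the standard lower bounds for \msi{}, on which the original proof also rests.

The intended solutions use only horizontal lines, vertical lines, and lines of slope~$1$. This gives hardness for three slopes and for axis-parallel planes in $\mathbb R^3$. Both cases are posed as open problems in~\cite{BGL}, and we have not found them settled elsewhere. Our instances also have few red points, so \rbs{} is W[1]-hard with respect to the size of the smaller color class.

\head{Related work.}
The problem is NP-hard~\cite{Meg}, and it is APX-hard for axis-parallel lines~\cite{CDKW}. The axis-parallel version is fixed-parameter tractable in the size of the smaller color class~\cite{BGL}. Kratsch, Masa\v{r}\'ik, Muzi, Pilipczuk, and Sorge~\cite{KMMPS} proved that it is also fixed-parameter tractable in $k$, so our three slopes cannot be reduced to two unless $\mathrm{FPT}=\mathrm{W}[1]$. See~\cite{MMS} for points on a circle and~\cite{KT} for exact exponential algorithms.

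Several ingredients of our proof are borrowed. From~\cite{BGL} we take four ideas: tying two lines together by a row of blue points between two red points, obtaining an equality from two one-sided constraints, forcing lines by red-blue pairs, and spending extra lines to isolate gadgets. Cells with three movable sides appear as the difficult case in the algorithm of~\cite{KMMPS}. Choosing both vertices and edges is the usual technique of~\cite{FHRV}. Our pigeonhole step is modeled on the familiar rule for covering points by lines (see~\cite{LM}), and the two-coloring of an arrangement by parity is folklore. The new ingredient is a gadget that encodes an arbitrary function with three lines of fixed slopes.

\section{Preliminaries}

We write $[p]=\{1,\dots,p\}$. An instance of \msi{} is a graph on $m$ vertices, partitioned into classes $V_1,\dots,V_l$, together with $k$ pairs of classes. The task is to choose a vertex in each class so that, for each of the $k$ pairs, the two chosen vertices are adjacent. For such a pair, let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume that these sets are nonempty and that every class belongs to a pair.

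\head{Known lower bounds.}
ETH~\cite{IP} states that, for some $\varepsilon>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in time $O(2^{\varepsilon\nu})$.

\begin{theorem}[{\cite[Lemma~1]{FHRV}, \cite[Corollary~6.3]{Marx}}]\label{thm:msi}
\msi{} is W[1]-hard with respect to $k$. If it can be solved in time $f(k)m^{o(k/\log k)}$ for a computable function $f$, then ETH fails.
\end{theorem}

Two preprints of October 2026 report refutations of ETH; see~\cite{MIT,Mol} for accounts. If they are correct, every statement of the form ``unless ETH fails'' holds trivially. We make no use of this. Our reduction takes polynomial time and asks for $\Theta(k)$ lines, so it transfers the $f(k)m^{o(k/\log k)}$ lower bound under any hypothesis that supports it.

\head{Systems of inequalities.}
Let $d$ be a positive integer and $D=\{-d,\dots,d\}$. A \emph{table} is a function from $D$ to $\{-d+1,\dots,d-1\}$. A \emph{system} has variables $z_1,\dots,z_p$ ranging over $D$ and inequalities
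\[
 G_j(z_{v_j})<F_j(z_{u_j})\qquad (j\in[q]).
\]
Here $u_j\ne v_j$, the tables $G_j$ take even values, the tables $F_j$ take odd values, and every variable occurs in some inequality.

\begin{lemma}\label{lem:system}
An instance of \msi{} can be turned in polynomial time into a system with $d=4m^2$ and $q=4k$ that is satisfiable exactly when the instance has a solution.
\end{lemma}

\begin{proof}
Identify the vertices with $[m]$. Create a variable for each class $V_i$ and for each of the $k$ sets $E_{ij}$. Fix a surjection from $D$ onto each of these sets, so that the variables choose vertices and edges. Let $\lambda$ be the vertex chosen in $V_i$, and let $\mu$ be the endpoint in $V_i$ of the edge chosen in $E_{ij}$. The choices form a solution exactly when $\lambda=\mu$ at both ends of all $k$ pairs. Write each of these $2k$ equations as $2\lambda<2\mu+1$ and $2\mu<2\lambda+1$.
\end{proof}

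\section{Parameterized hardness for arbitrary slopes and for three slopes}\label{sec:hardness}

Each variable will be the position of a vertical line, and each inequality will be certified by the height of a horizontal line. As observed in~\cite{BGL}, convexity prevents two such lines from encoding an arbitrary relation. We therefore add a third, diagonal line near their crossing. The vertical and the diagonal line bound a wedge with a red point inside. When the vertical line is at position $i$, this wedge is forced to contain the $i$-th point of a row of blue points, and it need not contain any other. The horizontal line must then pass below that blue point, whose height $F(i)$ we can prescribe freely (Figure~\ref{fig:gadget}). The rest of the construction isolates the gadgets and keeps each line in its intended strip.

\begin{theorem}\label{thm:main}
\rbs{} parameterized by the number $k$ of lines is W[1]-hard. It has no $f(k)n^{o(k/\log k)}$-time algorithm for any computable function $f$, unless ETH fails. Both statements remain true if every line must be horizontal, vertical, or of slope~$1$.
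\end{theorem}

\begin{proof}
Given a system, we construct point sets $\mathcal R,\mathcal B$ and a budget $K$ with $q\le K\le14q$. We show that $K$ lines of the three slopes separate the points if the system is satisfiable, and that no $K$ lines of any slopes do so otherwise.

\head{Strips.}
We use the three linear \emph{forms} $x$, $y$, and $y-x$, and set
\[
 \omega_x=(3d+1)d,\qquad \omega_y=d,\qquad \omega_{y-x}=(3d+5)d,\qquad w=(3d+6)d.
\]
For a form $\varphi$, the \emph{strip} with \emph{midline} $\varphi=c$ is the set $|\varphi-c|\le\omega_\varphi$. Note that $\omega_\varphi<w$.

\head{The gadget.}
For a table $F$, the gadget $\Gamma(F)$ has the two red points $r^+=(w,2w)$ and $r^-=(-w,-2w)$, and the blue points
\[
 b_i=\bigl((3i-2)d,\ F(i)\bigr),\qquad b'_i=\bigl((3i+2)d,\ 5d\bigr)\qquad(i\in D).
\]
All three forms have absolute value at most $2w$ on these points. Since $|F(i)|<d$,
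\begin{equation}\label{eq:diag}
 (1-3i)d\;<\;(y-x)(b_i)\;<\;(y-x)(b'_i)\;=\;(3-3i)d .
\end{equation}
Consider three lines
\[
 V\colon x=s,\qquad H\colon y=h,\qquad A\colon y-x=a,
\]
lying in the strips with midlines $x=0$, $y=0$, and $y-x=0$, respectively. Then $r^+$ is strictly right of $V$ and strictly above $H$ and $A$, while $r^-$ is strictly left of $V$ and strictly below $H$ and $A$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.43]
 \fill[red!12] (0,4)--(4.5,8.5)--(0,8.5)--cycle;
 \fill[red!12] (0,-0.1)--(-4.1,-0.1)--(-8,-4)--(0,-4)--cycle;
 \draw[thick] (0,-4)--(0,8.5) node[above] {$V$};
 \draw[thick] (-9,-0.1)--(9,-0.1) node[right] {$H$};
 \draw[thick] (-8,-4)--(4.5,8.5) node[above right] {$A$};
 \foreach \x/\y in {-8/0.6,-5/-0.7,-2/0.5,1/-0.6,4/0.8}
   \fill[blue] (\x,\y) circle (0.16);
 \foreach \x in {-4,-1,2,5,8}
   \fill[blue] (\x,5) circle (0.16);
 \fill[red] (1,7.4) circle (0.18);
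 \fill[red] (-2.5,-2.8) circle (0.18);
 \node[right] at (1,7.6) {$r^+$};
 \node[right] at (-2.5,-2.6) {$r^-$};
 \node[right] at (-2,0.7) {$b_i$};
 \node[left] at (-5,-0.9) {$b_{i-1}$};
 \node[below right] at (0.8,-0.6) {$b_{i+1}$};
 \node[below] at (2,5) {$b'_i$};
 \node[above] at (-1.3,5) {$b'_{i-1}$};
\end{tikzpicture}
\caption{Part of $\Gamma(F)$, with $V$ at position $i$. The red points are drawn closer than they are, and their cells are shaded. The point $b'_i$ pushes $A$ up, and then $b_i$ pushes $H$ down.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
Let $i\in D$.
\begin{enumerate}
\item[(a)] If $s=3id$, $a=(4-3i)d$, and $h$ is a non-integer with $h<F(i)$, then $V,H,A$ separate $\Gamma(F)$.
\item[(b)] If $|s-3id|<2d$ and every red-blue segment of $\Gamma(F)$ meets $V\cup H\cup A$, then $h\le F(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:diag}, the points $b_j,b'_j$ with $j<i$ are left of $V$ and above $A$. The points $b_j,b'_j$ with $j>i$, and also $b'_i$, are right of $V$ and below $A$. The remaining point $b_i$ is left of $V$, below $A$, and above $H$. So no point is on a line, and no blue point shares a cell with $r^+$ or $r^-$.

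(b) Both $b'_i$ and $r^+$ are strictly right of $V$ and above $H$. Their segment must therefore meet $A$, which gives $a\ge(y-x)(b'_i)$. By~\eqref{eq:diag}, both $b_i$ and $r^-$ are now strictly below $A$, and they are strictly left of $V$. Their segment must therefore meet $H$, which gives $h\le F(i)$.
\end{proof}

For a table $G$, let $\Gamma'(G)$ be the gadget of the table $i\mapsto-G(-i)$, turned by $180^\circ$ about the origin. The turn preserves the three strips and negates $s$, $h$, and $a$. Applying Lemma~\ref{lem:gadget} with index $-i$ shows that it also holds for $\Gamma'(G)$, with $a=-(4+3i)d$ and $h>G(i)$ in~(a), and with the conclusion $h\ge G(i)$ in~(b).

\head{Putting the pieces together.}
Let $L=100qw$. For each $j\in[q]$, place a copy of $\Gamma(F_j)$ with its origin at $(2u_jL,\,2pjL)$ and a copy of $\Gamma'(G_j)$ with its origin at $(2v_jL,\,2pjL)$. A gadget placed at $(c_x,c_y)$ gets seven strips:
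\begin{itemize}
\item its \emph{column}, \emph{row}, and \emph{diagonal}, with midlines $x=c_x$, $y=c_y$, and $y-x=c_y-c_x$;
\item four \emph{walls}, with midlines $x=c_x\pm L$ and $y=c_y\pm L$. These midlines bound an open square, the \emph{box} of the gadget.
\end{itemize}
The budget $K$ is the number of distinct strips, so $q\le K\le14q$. A \emph{selection} consists of one line in each strip, parallel to its midline.

There is one column for each variable and one row for each inequality, and none of them is a wall. No two gadgets share a diagonal, because $pj-u$ determines the pair $(u,j)\in[p]\times[q]$. The boxes are pairwise disjoint. Every midline has the form $\varphi=c$, where $c$ is a multiple of $L$. As $L>3w$, each gadget lies in its box, and its convex hull meets no strip other than its own column, row, and diagonal. Finally, with $N=(2pq+1)L$, all midlines have $|c|\le N$ and all boxes lie in $[-N,N]^2$.

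\head{Guards.}
Let $M=3wN$. For a strip $S$ with form $\varphi$, put $\psi=y$ if $\varphi=x$, and $\psi=x$ otherwise. Then $(\varphi,\psi)$ is a coordinate system. The \emph{posts} of $S$ are the $K+1$ segments
\[
 S\cap\{\psi=tM\},\qquad t\in\{-1,1,2,\dots,K\},
\]
and their endpoints are called \emph{guards}. All posts lie outside $[-N,N]^2$ and inside the square $|x|,|y|\le(K+1)M$.

The posts of $S$ are far from all other strips. Precisely, if $P$ is on a post of $S$ and $\varphi'=c'$ is the midline of another strip, then
\begin{equation}\label{eq:far}
 |\varphi'(P)-c'|\ge L-w .
\end{equation}
For $\varphi'=\varphi$, this holds because parallel midlines differ by at least $L$. Otherwise $|\varphi'(P)|\ge|\psi(P)|-|\varphi(P)|\ge M-N-w$, and~\eqref{eq:far} follows from $|c'|\le N$ and $M\ge2N+L$.

Color a guard $P$ red if an odd number of the $K$ midlines $\varphi=c$ satisfy $\varphi(P)>c$, and blue otherwise. By~\eqref{eq:far}, a post crosses exactly one midline, so every post is a red-blue segment. The sets $\mathcal R$ and $\mathcal B$ consist of the gadget points and the guards. All of them are integer points, and the construction is complete.

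\head{If the system is satisfiable, then $K$ lines are enough.}
Let $z_1,\dots,z_p$ satisfy the system. Select the midline of each wall, the line $x=2uL+3dz_u$ in the column of $z_u$, and the line $y=2pjL+h_j$ in row $j$, where $h_j=F_j(z_{u_j})-\frac12$. Then $G_j(z_{v_j})<h_j<F_j(z_{u_j})$. In the diagonal of each gadget, select the line given by Lemma~\ref{lem:gadget}(a). These $K$ lines lie in the interiors of their strips and avoid all points.

Each gadget is separated by its three lines, and the walls cut it off from all other points. A guard is on the same side of each selected line as of the corresponding midline. Hence two guards in the same cell have the same color, and all cells are monochromatic.

\head{If $K$ lines are enough, then the system is satisfiable.}
Suppose that at most $K$ lines, of arbitrary slopes, separate $\mathcal R$ from $\mathcal B$. We first straighten them.

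\begin{lemma}\label{lem:straight}
Some selection meets every red-blue segment between gadget points.
\end{lemma}

\begin{proof}
Let $S$ be a strip with midline $\varphi=c$. It has $K+1$ posts, so some line $\ell_S$ of the solution meets two of them. This line has an equation $\varphi=\alpha+\beta\psi$ with $|\beta|\le2w/M$. In the square $|x|,|y|\le(K+1)M$, which contains all posts, the points of $\ell_S$ therefore satisfy
\[
 |\varphi-c|\le w+\frac{2w}{M}\,(2K+1)M=(4K+3)w<L-w .
\]
By~\eqref{eq:far}, $\ell_S$ meets no post of any other strip. So the $K$ lines $\ell_S$ are distinct and form the whole solution. It follows that $\ell_S$ meets \emph{all} posts of $S$.

The posts at $\psi=\pm M$ now give $|\alpha-c|\le\omega_\varphi$ and $|\beta|\le w/M=1/(3N)$. Let $T$ be an integer nearest to $\alpha$. Since $c\pm\omega_\varphi$ are integers, the line $\varphi=T$ lies in $S$, and we select it. Inside $[-N,N]^2$, the points of $\ell_S$ satisfy $|\varphi-T|\le\frac12+\frac13<1$.

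A red-blue segment between gadget points lies in $[-N,N]^2$ and meets some $\ell_S$. The values of $\varphi$ at its endpoints are integers, and they cannot both be at least $T+1$ or both be at most $T-1$. So the segment also meets the line $\varphi=T$.
\end{proof}

Take this selection. Write its line in the column of $z_u$ as $x=2uL+s_u$, and its line in row $j$ as $y=2pjL+h_j$. Since $|s_u|\le(3d+1)d$, we can choose $z_u\in D$ with $|s_u-3dz_u|\le3d/2$. The red-blue segments of a gadget can be met only by the lines in its column, row, and diagonal. Lemma~\ref{lem:gadget}(b), applied to the two gadgets of row $j$, gives
\[
 G_j(z_{v_j})\le h_j\le F_j(z_{u_j}).
\]
The left side is even and the right side is odd, so the $j$-th inequality holds strictly. Thus the system is satisfied.

\medskip
Combined with Lemma~\ref{lem:system}, this is a polynomial-time reduction from \msi{} with $4k\le K\le56k$ and $n=O(km^2+k^2)$. It is valid with or without the restriction to three slopes. An $f(K)n^{o(K/\log K)}$-time algorithm would solve the source problem in time $f'(k)m^{o(k/\log k)}$ for a computable $f'$, so all claims follow from Theorem~\ref{thm:msi}.
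\end{proof}

\begin{corollary}
The two lower bounds of Theorem~\ref{thm:main} hold for separating red and blue points in $\mathbb R^3$ by $k$ axis-parallel planes. Moreover, \rbs{} in the plane is W[1]-hard with respect to $\min\{|\mathcal R|,|\mathcal B|\}$.
\end{corollary}

\begin{proof}
Embed the plane in $\mathbb R^3$ by $(x,y)\mapsto(x,y,y-x)$. The axis-parallel planes cut the image exactly in the lines of our three slopes, which proves the first claim. For the second, the instances above have $|\mathcal R|=4q+K(K+1)=O(k^2)$.
\end{proof}

\section{Open problems}

A factor of $\log k$ remains between the exponent of exhaustive search and that of the lower bound. Is there a parameterized reduction from $k$-\textsc{Clique} to \rbs{} that uses only $O(k)$ lines? Our construction spends a constant number of lines on each constraint, so such a reduction would have to share lines among many more gadgets.

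\end{document}
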